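\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\begin{document}
\title[Multiplicative preprojective algebras]{The Koszul complex and the Hilbert series of multiplicative preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we extend the theorem of Etingof and Eu \cite{EE} on the preprojective algebra of a connected non-Dynkin quiver $Q$ to a family which contains all deformed and all multiplicative preprojective algebras of $Q$. The algebras $\Lambda$ of this family are defined over any commutative ring by the relation
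$$
u^{-1}\Big(\prod_{a\in \bar Q}(1+uaa^*)^{\pm1}-1\Big)=\lambda ,
$$
which makes sense also at $u=0$. For all values of the parameters, we show that the Koszul complex of $\Lambda$ is exact, and that $\Lambda$ has an explicit filtration with projective quotients and Hilbert series $(1-Ct+t^2)^{-1}$. Here $C$ denotes the adjacency matrix of the double $\bar Q$. This is Theorem \ref{main}. Over a field, its case $u=0$, $\lambda=0$ is the theorem of \cite{EE}.

For $u=1$, $\Lambda$ is the multiplicative preprojective algebra $\Lambda^q(Q)$ of Crawley-Boevey and Shaw \cite{CBS}. Using the filtration, we prove that over any field and for any $q$ this algebra is $2$-Calabi--Yau and prime, is flat in $q$, and is quasi-isomorphic to its dg version. We also prove that its center is trivial unless $Q$ is extended Dynkin. This settles Conjectures 1.1 and 1.3 of Kaplan and Schedler \cite{KS} (Theorems \ref{cy} and \ref{ksconj}).

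Several cases were known. For $u=0$ see \cite{EE,CBEG,S,CBK}. Kaplan and Schedler proved their conjectures for quivers containing an unoriented cycle. Recently Lekili \cite{Le} used Floer theory to prove the $2$-Calabi--Yau property and the quasi-isomorphism for the trees $\widetilde D_n$ and $\widetilde E_n$. When $q^\delta=1$, where $\delta$ is the minimal imaginary root, he also showed that these algebras are noncommutative crepant resolutions, hence prime. The dg version is $2$-Calabi--Yau for all quivers by \cite{BCS}. For star-shaped quivers, PBW theorems over $\mathbb C$ for the corner algebra at the central vertex are given in \cite{EOR,ER}. As far as we know, the conjectures were open for all wild trees, and the Hilbert series formula for $u\ne0$ is new also for quivers with cycles.

Our proofs are algebraic, and take the theorem of \cite{EE} as input. The plan of combining formal flatness with a spanning set valid for all parameters is taken from Etingof and Rains \cite{ER}. In place of their Coxeter group we use a planar graph built from $Q$.

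\section{Preliminaries}

This section fixes notation and collects the known facts that we need.

\subsection{Preprojective algebras}

Throughout, $Q$ is a finite connected non-Dynkin quiver with vertex set $I$; loops and multiple edges are allowed. Let $H$ be the set of arrows of $\bar Q$, with its involution $a\mapsto a^*$. Let $H_i$ be the set of arrows starting at $i$, and $d_i=\#H_i$. Put $\epsilon(a)=1$ and $\epsilon(a^*)=-1$ for $a\in Q$. Paths are composed from left to right. We write $R$ for the span of the vertex idempotents $e_i$, and $V$ for the span of $H$, over the ground ring in use. The Hilbert series of a graded $R$-bimodule $W$ is the matrix with entries $\sum_p \operatorname{rank}(e_iW[p]e_j)t^p$. Define matrices $h_p$ by
$$
\sum_{p\ge0}h_pt^p=(1-Ct+t^2)^{-1}.
$$

For a field $k$, let $\Pi=k\bar Q/(\mu)$, where $\mu=\sum_{a\in H}\epsilon(a)aa^*$.

\begin{theorem}[\cite{EE}]\label{ee}
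The algebra $\Pi$ has Hilbert series $\sum h_pt^p$, and its Koszul complex $0\to\Pi\to\Pi\otimes_RV\to\Pi\to R\to0$ is exact.
\end{theorem}

The first map is $f\mapsto\sum\epsilon(a)fa\otimes a^*$. So no nonzero element of $\Pi$ is killed on the right by all arrows.

\subsection{Preprojective representations of trees}\label{trees}

Let $Q$ be a tree. Let $v$ be a positive eigenvector of $C$, and write its eigenvalue as $\rho+\rho^{-1}$ with $\rho\ge1$. If $Q$ is extended Dynkin then $\rho=1$. Otherwise $\rho>1$, and $Q$ is called \emph{wild}. For a right $R$-module $U$ put $|U|=\sum_jv_j\dim Ue_j$. Let $[p+1]=\rho^p+\rho^{p-2}+\dots+\rho^{-p}$. Then
\begin{equation}\label{weight}
|e_i\Pi[p]|=[p+1]v_i,\qquad [p+2]=\rho[p+1]+\rho^{-p-1}.
\end{equation}
The matrix $h_p$ is a Chebyshev polynomial in $C$. The eigenvalues $\pm(\rho+\rho^{-1})$ of $C$ are simple, and the others are smaller in absolute value. Hence
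\begin{equation}\label{asym}
(h_p)_{ij}\sim 2v_iv_j[p+1]/\|v\|^2
\end{equation}
as $p\to\infty$ with the parity of the distance from $i$ to $j$.

Orient $Q$ in either of the two ways which make every vertex a source or a sink. Let $P_i$ be the indecomposable projective representations, and $\tau$ the Auslander--Reiten translation. The following facts are standard; see \cite{R} and \cite[Chapters VII, VIII]{ASS}. The indecomposable preprojective representations $\tau^{-r}P_i$, $r\ge0$, are pairwise nonisomorphic. They are the pairs $(e_i\Pi[p],e_i\Pi[p+1])$, $p\ge-1$, whose second member is supported at the sinks. Subrepresentations of preprojective representations are preprojective. The functor $\tau^{-1}$ is right exact, and $\operatorname{Hom}(\tau^{-r}P_i,\tau^{-r'}P_j)=0$ for $r'<r$.

The next lemma is the known existence of ``mono orbits''. Its use for proving primeness goes back to \cite{BGL}.

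\begin{lemma}\label{mono}
There is a vertex $o$ such that, for all $r\geq 0$, every nonzero morphism from $\tau^{-r}P_o$ to a preprojective representation is injective.
\end{lemma}

\begin{proof}
Assume the contrary. Projecting to an indecomposable summand of the image, we get for each $i$ a noninjective surjection $\tau^{-r}P_i\to\tau^{-r'}P_{i'}$ with $r'\ge r$. Applying $\tau^{-1}$, we get such surjections for all $i$ and all large $r$. They can be arranged in an infinite chain, along which the dimension strictly decreases. This is impossible.
\end{proof}

\subsection{$\mathbb Z$-algebras}

A \emph{$\mathbb Z$-algebra} is a collection of $R$-bimodules $F_{m,n}$, $m,n\in\mathbb Z$, with associative unital products $F_{l,m}\otimes_RF_{m,n}\to F_{l,n}$. We require $F_{n,n}=R$ and $F_{m,n}=0$ for $m>n$. A right module is a collection of $R$-modules $X_n$ with compatible maps $X_m\otimes_RF_{m,n}\to X_n$; we call $n$ the \emph{level}. Over a field, a module vanishing at all sufficiently low levels has a minimal resolution by sums of the projective modules $P^{i,m}=e_iF_{m,\bullet}$. As for graded algebras, its terms are determined by $\operatorname{Tor}$ with the simple left modules.

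\section{Hilbert series of multiplicative preprojective algebras}

\subsection{The algebras and their Koszul complexes}

Let $K$ be a commutative ring. Let $u,\lambda_i\in K$ be such that the elements $q_i=1+u\lambda_i$ are invertible, and put $\lambda=\sum\lambda_ie_i$. The universal example is $K_0=\mathbb Z[u,\lambda_i,q_i^{-1}]$.

Let $L$ be obtained from $K\bar Q$ by inverting $1+uaa^*$ for all $a\in H$. For $a\in Q$ put
$$
G_a=1+uaa^*,\quad G_{a^*}=(1+ua^*a)^{-1},\quad \bar a=a,\quad \overline{a^*}=-G_{a^*}a^*.
$$
For $a\in H$ put $\mu_a=\bar aa^*$. Then for all $a\in H$
\begin{equation}\label{basic}
G_a=1+u\mu_a,\quad G_aa=aG_{a^*}^{-1},\quad G_a\bar a=\bar aG_{a^*}^{-1},\quad a\,\overline{a^*}=-\mu_aG_a^{-1}.
\end{equation}
Fix a linear order on each $H_i$. For $a\in H_i$ put $\pi_a=e_i\prod_{b\in H_i,\,b<a}G_b$, with the factors in increasing order, and $\pi_a'=\pi_aG_a$. The inverses of these elements are taken in $e_iLe_i$.

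\begin{definition}
We set $\Lambda=L/(\omega)$, where $\omega=\sum_{a\in H}\pi_a\mu_a-\lambda$.
\end{definition}

We have $ue_i\omega=e_i\prod_{a\in H_i}G_a-q_ie_i$. So for $u=1$ we get the algebra $\Lambda^q(Q)$ of \cite{CBS}. For $u=0$ we get the deformed preprojective algebra $K\bar Q/(\mu-\lambda)$ of \cite{CBH}. In all cases $\Lambda$ is $\mathbb Z/2$-graded, the arrows being odd.

Let $\partial:L\to\Lambda\otimes_RV\otimes_R\Lambda$ be the derivation with $\partial R=0$ and $\partial a=1\otimes a\otimes1$. The \emph{Koszul complex} of $\Lambda$ is the complex of bimodules
\begin{equation}\label{koszul}
0\to\Lambda\otimes_R\Lambda\xrightarrow{\ \alpha\ }\Lambda\otimes_RV\otimes_R\Lambda\to\Lambda\otimes_R\Lambda\to\Lambda\to0,
\end{equation}
where $\alpha(1\otimes1)=\partial\omega$ and the next map sends $1\otimes a\otimes1$ to $a\otimes1-1\otimes a$. For $u=1$ this is the complex of \cite{CBS,KS}. Both $\operatorname{Coker}\alpha$ and the kernel of multiplication represent the derivations of $\Lambda$ vanishing on $R$. Therefore (\ref{koszul}) is exact if and only if $\alpha$ is injective.

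\subsection{The filtration}

For $a\in H$ and $n\in\mathbb Z$, define elements of $\Lambda$ by the table
$$
\begin{array}{c|cccc}
n\bmod4&0&1&2&3\\ \hline
a_n&a&\bar a\,\pi_{a^*}^{-1}&\pi_a'\,a\,\pi_{a^*}^{-1}&\pi_a\bar a\\
s_n^-(a)&\pi_a^{-1}&\pi_a^{-1}&\pi_a'&\pi_a'\\
s_n^+(a)&(\pi_a')^{-1}&(\pi_a')^{-1}&\pi_a&\pi_a
\end{array}
$$
We write $a^*_n$ for $(a^*)_n$. The element $a_2$ is a variant of the twisted arrow $\theta(a)$ of \cite{CBS}, and the $s_n^\pm(a)$ play the role of the Coxeter generators in \cite{ER}.

Let $\nu_n$ be the permutation of each $H_i$ given by the cyclic successor if $n\equiv0,1$, and by the cyclic predecessor if $n\equiv2,3\pmod4$. Thus $\nu_{n+2}=\nu_n^{-1}$.

\begin{lemma}
For $a\in H_i$ we have
\begin{gather}
s_n^+(a)-s_n^-(a)=(-1)^nu\,a_na_{n+1}^*,\label{r1}\\
s_n^\pm(a)\,a_{n+2}=a_n\,s_{n+1}^\mp(a^*),\label{r2}\\
s_n^+(a)=\gamma\, s_n^-(\nu_na),\qquad s_{n+2}^-(a)=\gamma^{-1}s_{n+2}^+(\nu_na),\label{r3}\\
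s_n^\pm(a)\,s_{n+2}^\mp(a)=e_i,\label{r4}\\
\textstyle\sum_{b\in H_i}b_nb_{n+1}^*\in K\lambda_ie_i,\label{r5}
\end{gather}
where $\gamma\in\{1,q_i,q_i^{-1}\}$ depends on $a$ and $n$.
\end{lemma}

\begin{proof}
By (\ref{basic}), the element $(-1)^{n+1}a_na_{n+1}^*$ equals $\mu_a(\pi_a')^{-1}$ for $n\equiv0,1$, and $\pi_a\mu_a$ for $n\equiv2,3$. This gives (\ref{r1}). Given (\ref{r1}), the two identities (\ref{r2}) are equivalent to each other. The one with the upper sign is immediate from the table for $n\equiv0,3$, and the other for $n\equiv1,2$. Identities (\ref{r3}) and (\ref{r4}) are clear, since $\pi_a=e_i$ for the first arrow of $H_i$ and $\pi_a'=q_ie_i$ for the last.

For $n\equiv2,3$, (\ref{r5}) is the relation $\omega=0$. For $n\equiv 0,1$, put $\sigma=\sum_{b<a}\pi_b\mu_b$. Then $\pi_a=e_i+u\sigma$, so $\sigma+\pi_a\mu_a=\sigma G_a+\mu_a$. By induction on $a$ this gives
$$
\sum_{b\le a}\mu_b(\pi_b')^{-1}=\Big(\sum_{b\le a}\pi_b\mu_b\Big)(\pi_a')^{-1}.
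$$
For the last arrow the right side is $\lambda_iq_i^{-1}e_i$.
\end{proof}

\begin{definition}
Let $V_n\subset\Lambda$ be the span of the $a_n$, $a\in H$. Define $F_{m,n}\subset\Lambda$ by $F_{m,n}=0$ for $n<m$, $F_{m,m}=R\cdot1$, and
$$
F_{m,n}=F_{m,n-1}V_{n-1}+F_{m,n-2}\qquad(n>m).
$$
Put $\mathcal F_p=F_{-p,0}\oplus F_{1-p,0}$; the two summands have opposite parity.
\end{definition}

Let $z$ denote the element $1$ regarded as a member of $F_{n,n+2}$. Then $F_{m,n}$ is spanned by the products of the elements $a_l$ and $z$ which lead from level $m$ to level $n$. Hence
$$
F_{l,m}F_{m,n}\subset F_{l,n},\qquad F_{m+2,n}\subset F_{m,n},\qquad F_{m+4,n+4}=F_{m,n}.
$$
So the filtration is multiplicative in the sense that $F$ is a $4$-periodic $\mathbb Z$-algebra. For $u=0$ we have $a_n=\pm a$, and $\mathcal F$ is the usual filtration by length of paths.

\begin{lemma}\label{exhaust}
The union $\Lambda^{m,n}=\bigcup_pF_{m-2p,n}$ is the part of $\Lambda$ of parity $n-m$. In particular $\bigcup_p\mathcal F_p=\Lambda$.
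\end{lemma}

\begin{proof}
We have $F_{m,n}\subset F_{m,n+2}\subset F_{m,n+4}=F_{m-4,n}$. So $\Lambda^{m,n}$ depends only on $m,n$ modulo $2$, and $\Lambda^{l,m}\Lambda^{m,n}\subset\Lambda^{l,n}$. Summing (\ref{r1}) over initial segments of $H_i$, we get
\begin{equation}\label{sz}
s_n^\pm(a)\in e_iz+uV_nV_{n+1}\subset F_{n,n+2}.
\end{equation}
Thus $\Lambda^{n,n}$ contains $\pi_a^{\pm1}$ and $(\pi_a')^{\pm1}$, hence $G_a^{\pm1}$. Then $\Lambda^{n,n+1}$, which contains $a_n$, contains $a$. So $\Lambda^{m,n}$ contains every monomial of parity $n-m$ in the generators of $L$.
\end{proof}

We will study the right $F$-modules
$$
M^{i,m}=e_iF_{m,\bullet}/e_iF_{m+2,\bullet}=P^{i,m}/zP^{i,m+2}.
$$
Note that $e_i(\mathcal F_p/\mathcal F_{p-1})=M_0^{i,-p}$. Since $F_{m,n}=F_{m+4,n+4}\subset F_{m+2,n+4}$, the element $1\in F_{n,n+4}$ acts on $M^{i,m}$ by zero. Hence so do the products (\ref{r4}).

\subsection{The lower bound}

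\begin{proposition}\label{lower}
Let $M=M^{i,m}$ be formed over $K_0$, and let $K_0\to k$ be a homomorphism to a field. Then $\dim (M_{m+p}e_j\otimes k)\ge(h_p)_{ij}$. If $u=0$ or $\lambda=0$ over $k$, then $M\otimes k\cong e_i\Pi$, with $a$ acting at level $n$ by $\epsilon(a)^na_n$.
\end{proposition}

\begin{proof}
By (\ref{r2}) and (\ref{sz}), $a_nz-za_{n+2}\in uV_nV_{n+1}V_{n+2}$. Moving $z$ to the left, we get
$$
V_m\cdots V_{n-3}\,z\subset F_{m+2,n}+uV_m\cdots V_{n-1}.
$$
By induction on the level, $M$ is generated from $e_i$ by the operators $a_n$ alone, and $Mz\subset uM$. So if $u=0$ or $\lambda=0$ over $k$, then (\ref{r5}) shows that $M\otimes k$ is a graded quotient of $e_i\Pi$. In particular, the generic rank of the finitely generated $K_0$-module $M_{m+p}e_j$ is at most $(h_p)_{ij}$. Both assertions will follow once we show that it equals $(h_p)_{ij}$. For this it suffices to prove that
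\begin{equation}\label{rank}
\operatorname{rank}e_iF_{m,m+p}e_j\ge(h_p+h_{p-2}+\cdots)_{ij}.
\end{equation}

Let $k_0=\mathbb Q(\lambda_i)$ and $T=k_0\bar Q$. Choose a set $B$ of paths which is a basis of $T/(\mu)$, and let $W\subset T$ be its span. For $\sigma$ commuting with $R$, consider
$$
\Phi_\sigma:W\oplus(T\otimes_RW)\to T,\qquad(g,\,f\otimes g')\mapsto g+f\sigma g'.
$$
The map $\Phi_\mu$ is surjective by induction on the degree. By Theorem \ref{ee}, its source and target have the same Hilbert series $(1-Ct)^{-1}$, so it is bijective. Passing to leading terms, we see that $\Phi_{\mu-\lambda}$ is bijective.

Now extend scalars to $k_0[u]/(u^N)$, which we indicate by a subscript $N$. The elements $1+uaa^*$ are invertible in $T_N$, so $\Lambda_N=T_N/(\omega)$. Since $\omega\equiv\mu-\lambda$ modulo $u$, the map $\Phi_\omega$ is bijective. Therefore
$$
T_N\omega T_N=T_N\omega(W_N+T_N\omega W_N)=T_N\omega W_N,
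$$
and $B$ is a basis of $\Lambda_N$ over $k_0[u]/(u^N)$.

To a path $ab\cdots\in B$ of length $p,p-2,\dots$ attach the element $a_mb_{m+1}\cdots$ of $F_{m,m+p}$. Modulo $u$ it equals the path, up to sign. Suppose these elements satisfy a nontrivial linear relation over $K_0$. Let $u^{N-1}$ be the largest power of $u$ dividing all its coefficients. The image of the relation in $\Lambda_N$ is then a nontrivial relation on $B$, a contradiction. This proves (\ref{rank}).
\end{proof}

\subsection{A planar graph}\label{graph}

The construction below was suggested by straight lines on the flat surfaces of Thurston \cite{T}, but we will use no geometry.

Place the elements of $H_i$ on a circle in their cyclic order. The $d_i$ arcs between them are the \emph{corners} at $i$. Let $c_n^+(a)$ be the arc leaving $a$ in the direction of $\nu_n$, and $c_n^-(a)$ the arc leaving $a$ in the opposite direction. Thus $c_n^+(a)=c_n^-(\nu_na)=c_{n+2}^-(a)$. We let the corner $c_n^\pm(a)$ act at level $n$ by $s_n^\pm(a)$. By (\ref{r3}), this is well defined up to a unit. The corner which closes up the linear order of $H_i$ acts by $e_iz$, and we denote it also by $z$.

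Fix $i$ and $m$. We build a graph with a finite linearly ordered set of \emph{nodes} at each level $n\ge m$. Every node has a \emph{type} in $I$. Every edge $x\to y$ raises the level by one, and is labelled by an arrow from the type of $x$ to the type of $y$. The edges from level $n$ to level $n+1$ will form a sequence with the following properties.
\begin{itemize}
\item The first edge joins the first nodes, and the last edge joins the last nodes. Each edge is obtained from the preceding one by moving exactly one of its ends to the next node.
\item The edge following an edge labelled $a$ is labelled $\nu_na$ if it has the same source, and $(\nu_{n+1}^{-1}a^*)^*$ if it has the same target.
\end{itemize}
In particular, these edges form a tree.

Level $m$ has a single node $x_0$, of type $i$. Its edges go to $d_i$ distinct nodes and are labelled $a,\nu_ma,\dots,\nu_m^{d_i-1}a$, where $c_m^-(a)=z$.

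Suppose the graph is built up to level $n+1$. Let $y$ be a node of this level, of type $j$. Put $d=d_j$ and $\nu=\nu_{n+1}$. The labels of the edges into $y$ are, in order,
$$
b^*,\ (\nu^{-1}b)^*,\ \dots,\ (\nu^{-\ell}b)^*
$$
for some $b\in H_j$ and $\ell\ge0$. Let $\beta\in\{0,1,2\}$ count how many of the statements ``$y$ is first in its level'' and ``$y$ is last in its level'' are true. We will see in Lemma \ref{continues} that always
\begin{equation}\label{room}
\ell+\beta\le d.
\end{equation}
If this holds throughout level $n+1$, we give $y$ outgoing edges labelled
\begin{equation}\label{list}
b,\ \nu b,\ \dots,\ \nu^{d-\ell}b=\nu^{-\ell}b,
\end{equation}
omitting the first entry if $y$ is first, and the last entry if $y$ is last. At least one edge remains. For consecutive nodes $y<y'$, the last edge from $y$ and the first edge from $y'$ get a common target. All other targets are distinct.

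Thus two consecutive nodes $y<y'$ of level $n+1$ lie in a \emph{square}
$$
x\xrightarrow{\ a\ }y\xrightarrow{\ a^*\ }x',\qquad x\xrightarrow{\ \nu_na\ }y'\xrightarrow{\ (\nu_na)^*\ }x'.
$$
This shows that the type of $x'$ is well defined, and that the new edges have the required properties. We call $x$ the \emph{bottom}, $x'$ the \emph{top}, and $c_n^+(a)$ the corner of the square. For the quiver with one vertex and one loop, the graph is Pascal's triangle.

A corner is an \emph{up corner} (a \emph{down corner}) of a node if it is the corner of a square with this node as bottom (as top). The \emph{boundary corners} of a node $x$ of level $n$ are $c_n^-(a)$ if $x$ is first and $a$ labels its first outgoing edge, and $c_n^+(a)$ if $x$ is last and $a$ labels its last outgoing edge. A node other than $x_0$ is \emph{full} if $\ell=\beta=0$.

\begin{lemma}\label{comb}
The following holds as far as the graph is built.

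(i) Each corner at the type of a node is exactly one of the following: an up corner, a down corner, a boundary corner. In the first two cases the square is unique. A node is full if and only if all its corners are up corners.

(ii) The edges from a node have distinct labels, except for the first and the last edge from a full node. If $x\xrightarrow{a}y$ is the only edge into $y$, then it is the only edge from $x$ labelled $a$.

(iii) There are $(h_p)_{ij}$ nodes of level $m+p$ and type $j$.
\end{lemma}

\begin{proof}
(i) This is clear for $x_0$. For $y$ as above, consider the corners $c_{n+1}^+(\nu^pb)$, $0\le p<d$. The down corners are those with $p\ge d-\ell$. The boundary corners are given by $p=0$ if $y$ is first, and by $p=d-\ell-1$ if $y$ is last. The others are the up corners.

(ii) The first assertion follows from (\ref{list}). The first and the last edge from a full node end at tops of squares, which gives the second.

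(iii) Let $N_n(j)$ be the number of nodes of level $n$ and type $j$. Let $\sigma$ be the number of squares whose bottom is such a node. Count the edges into level $n+1$ with source of type $j$ together with the edges out of it with target of type $j$. Counting at levels $n$ and $n+2$ gives $(N_n(j)+\sigma)+(N_{n+2}(j)+\sigma)$. At a node $y$ of level $n+1$, the reversed incoming labels and the outgoing labels together run once through the arrows starting at the type of $y$. In addition, $b$ occurs once more if $y$ is not first, and $\nu^{-\ell}b$ once more if $y$ is not last. So the count is also $(N_{n+1}C)(j)+2\sigma$. Hence $N_{n+2}=N_{n+1}C-N_n$, and the initial values are the required ones.
\end{proof}

\subsection{The upper bound}

In this subsection $u$ is invertible in $K$. The symbol $\star$ stands for a unit of $K$, which may change from one occurrence to the next.

Let $X=(X_n)$ be a collection of right $R$-modules with operators $a_n$ and $s_n^\pm(a)$, acting between the appropriate levels and vertices and satisfying (\ref{r1})--(\ref{r3}). We call $X$ \emph{standard} if every corner acts with square zero, and $X$ is generated by a vector $\xi\in X_me_i$ with $\xi z=0$. The module $M^{i,m}$ is standard. So is the base change to $K$ of the module $M^{i,m}$ formed over $K_0$.

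\begin{proposition}\label{span}
Let $X$ be standard, and suppose the graph is built up to level $n+1$. Then there are vectors $\xi_x\in X$, of the same level and type as the node $x$, such that $\xi_{x_0}=\xi$ and
\begin{itemize}
\item[(A)] $\xi_xa=\sum_{x\xrightarrow{a}y}\star\,\xi_y$ for every arrow $a$, if $x$ has level $\le n$;
\item[(B)] $\xi_xc=\star\,\xi_{x'}$ for every square with bottom $x$, top $x'$ and corner $c$;
\item[(C)] $\xi_xc=0$ if $x$ has level $\le n$ and $c$ is not an up corner of $x$.
\end{itemize}
Consequently these vectors span $X$ up to level $n+1$.
\end{proposition}

\begin{proof}
For $n=m$, put $\xi_y=\xi a$ for each edge $x_0\xrightarrow{a}y$. Now suppose the vectors are given up to level $n+1$ and the graph is built up to level $n+2$. Let $y$ be a node of level $n+1$, with $b,\ell,d,\nu$ as above.

\emph{Step 1: (C) holds for $y$.} If $c$ is a down corner of $y$, then $\xi_y\in Xc$ by (B), so $\xi_yc=0$. Suppose $y$ is first. Its first incoming edge $x\xrightarrow{b^*}y$ starts at a first node, which is not full. So $\xi_y=\star\,\xi_xb^*$, and by (\ref{r2}) and (C) for $x$,
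$$
\xi_y\,c_{n+1}^+(b)=\star\,\xi_x\,c_n^-(b^*)\,b^*=0.
$$
The boundary corner of a last node is treated symmetrically.

\emph{Step 2: the reversed incoming labels.} For an edge $\eta:x\xrightarrow{a}y$, put $\eta^-=\xi_xc_n^-(a)$ if the preceding edge exists and has source $x$, and $\eta^-=0$ otherwise. Define $\eta^+$ in the same way, using $c_n^+(a)$ and the following edge. We claim that
\begin{equation}\label{back}
\xi_ya^*=\star\,\eta^-+\star\,\eta^+.
\end{equation}

Let $\ell=0$. Then $\xi_y=\star\,\xi_xa$ by Lemma \ref{comb}(ii), so (\ref{r1}) gives
$$
\xi_ya^*=\star\,\xi_xc_n^-(a)+\star\,\xi_xc_n^+(a).
$$
If $\eta$ has a preceding edge, that edge has source $x$. If not, $c_n^-(a)$ is a boundary corner of $x$, and the first term vanishes by (C). The second term is similar, and (\ref{back}) follows.

Let $\ell\ge1$. By symmetry, assume that the edge following $\eta$ has target $y$. Then $\eta^+=0$, and $\eta$ lies on the left side $w\xrightarrow{a^*}x\xrightarrow{a}y$ of a square. By (B) and (\ref{r2}),
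$$
\xi_ya^*=\star\,\xi_w\,c_{n-1}^+(a^*)\,a^*=\star\,\xi_w\,a^*\,c_n^-(a).
$$
By (A), $\xi_wa^*$ is $\star\,\xi_x$ or $\star\,\xi_x+\star\,\xi_{\tilde x}$. In the second case $w$ is full and $w\xrightarrow{a^*}\tilde x$ is its last edge. Then $\tilde x$ is the top of a square with corner $c_{n-2}^+(a)=c_n^-(a)$, so $\xi_{\tilde x}c_n^-(a)=0$. In both cases $\xi_ya^*=\star\,\xi_xc_n^-(a)$. If the preceding edge has source $x$, this is $\star\,\eta^-$. Otherwise $\eta$ is the only edge from $x$, so $x$ has no up corners and the vector is zero. This proves (\ref{back}).

\emph{Step 3: the new vectors, and (B).} Let $x'$ be a node of level $n+2$. If it has a single incoming edge $y\xrightarrow{a}x'$, put $\xi_{x'}=\xi_ya$. Otherwise put $\xi_{x'}=\xi_xc$, where $x$ and $c$ are the bottom and the corner of the first square with top $x'$.

Two consecutive squares with top $x'$ share a node $y$ of level $n+1$. This node is neither first nor last and has one outgoing edge, so $\ell=d$. Its first and last incoming edges $\eta_1,\eta_2$ are therefore distinct, and both are labelled $b^*$. By (\ref{back}), $\star\,\eta_1^-=\xi_yb=\star\,\eta_2^+$. These are the vectors $\xi_xc$ of the two squares, so (B) holds.

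\emph{Step 4: (A) holds for $y$.} An arrow $\nu^pb$ with $0<p<d-\ell$ labels exactly one edge from $y$, and this is the only edge into its target. So (A) holds for it by definition. The remaining arrows are $\nu^{-p}b$, $0\le p\le\ell$, and (\ref{back}) applies to them. For $0<p<\ell$ the arrow labels no edge from $y$, and (\ref{back}) gives zero.

Finally, let $\eta_1,\eta_2$ be the first and the last edge into $y$. If $y$ is first, then $\eta_1^-=0$ and the first entry of (\ref{list}) is omitted. Otherwise $\eta_1^-=\star\,\xi_{x'}$ by (B), where $x'$ is the target of this entry. The same holds for $\eta_2^+$ and the last entry. So (\ref{back}) gives (A) for $b$ and $\nu^{-\ell}b$ in each of the cases $\ell=0$, $0<\ell<d$ and $\ell=d$.
\end{proof}

\begin{lemma}\label{continues}
Inequality (\ref{room}) always holds, so the graph is defined at all levels.
\end{lemma}

\begin{proof}
Suppose the graph is built up to level $n+1$, and $\ell+\beta>d$ for a node $y$ of this level. Discard the first edge into $y$ unless $y$ is first, and the last edge unless $y$ is last. At least $\ell+\beta-1\ge d$ consecutive edges remain, and each is the only edge from its source. So for every arrow $a$ ending at the type of $y$, there is a node $x$ whose only outgoing edge is $x\xrightarrow{a}y$.

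The graph does not depend on the parameters. Apply Proposition \ref{span} to $X=M^{i,m}\otimes_{K_0}\mathbb Q$ with $u=1$, $\lambda=0$. By Proposition \ref{lower}, $X\cong e_i\Pi$. By Lemma \ref{comb}(iii), the spanning vectors form a basis, so $\xi_y\ne0$. For $x$ as above, $\xi_x$ is killed by all arrows other than $a$. Hence the preprojective relation gives $\xi_ya^*=\star\,\xi_xaa^*=0$. Thus $\xi_y$ is killed by all arrows, contrary to Theorem \ref{ee}.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{main}
Let $Q$ be a connected non-Dynkin quiver. Let $K$ be a commutative ring, and let $u,\lambda_i\in K$ be such that all $1+u\lambda_i$ are invertible.

(i) The $K$-module $M^{i,m}_{m+p}e_j$ is projective of rank $(h_p)_{ij}$, and its formation commutes with base change. If $u$ is invertible, the vectors $\xi_x$ form a basis of $M^{i,m}$. In particular $\Lambda$ is projective over $K$, it is free if $u$ is invertible, and
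$$
h_{\operatorname{gr}_{\mathcal F}\Lambda}(t)=\frac1{1-Ct+t^2}.
$$

(ii) The Koszul complex (\ref{koszul}) is exact.
\end{theorem}

\begin{proof}
(i) First let $K=K_0$. Every fiber of $M^{i,m}_{m+p}e_j$ has dimension at least $(h_p)_{ij}$ by Proposition \ref{lower}. Equality holds at the points with $u=0$ by the same proposition. It holds at the other points by Proposition \ref{span} and Lemmas \ref{comb}(iii) and \ref{continues}. A finitely generated module of constant fiber dimension over a Noetherian domain is projective.

Hence the inclusions $F_{m+2,n}\subset F_{m,n}$ split. By Lemma \ref{exhaust}, $\Lambda$ is projective and each $F_{m,n}$ is a direct summand of it. So for any $K$, the module $F_{m,n}\otimes_{K_0}K$ embeds in $\Lambda\otimes_{K_0}K$, and its image is the space $F_{m,n}$ formed over $K$. This gives the first assertion over $K$. If $u$ is invertible, the $\xi_x$ span and their number equals the rank, so they form a basis.

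(ii) Again let $K=K_0$. By (i), all terms of (\ref{koszul}) are projective over $K_0$. A map of projective modules over a Noetherian domain is injective if it is injective modulo a nonzero nonunit $f$. Indeed, an element of the kernel is then divisible by all powers of $f$. We apply this to $u$ and then to the $\lambda_i$, one at a time. This reduces the injectivity of $\alpha$ to the case $K=\mathbb Z$, $u=0$, $\lambda=0$, and hence to the algebra $\Pi$ over $\mathbb Q$. There it follows from Theorem \ref{ee}, by looking at the terms whose right tensor factor has the lowest degree.

So over $K_0$, (\ref{koszul}) is a bounded exact complex of projective modules. It therefore stays exact after any base change.
\end{proof}

From now on $K=k$ is a field and $u=1$, so that $\Lambda=\Lambda^q(Q)$ with arbitrary $q\in(k^\times)^I$. Its dg version is $\mathcal A=L*_RR[\sigma]$, where $\sigma$ has homological degree $1$ and $d\sigma=\omega$. We need two results of Kaplan and Schedler.

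\begin{theorem}[{\cite[Section 3 and Theorem 1.2]{KS}}]\label{ks}
(i) If (\ref{koszul}) is exact, then $\Lambda^q(Q)$ is $2$-Calabi--Yau.

(ii) If $Q$ contains an unoriented cycle, then $\Lambda^q(Q)$ is prime. If moreover $Q$ is not a cycle, then its center is $k$.
\end{theorem}

\begin{theorem}\label{cy}
For every connected non-Dynkin quiver, $\Lambda^q(Q)$ is $2$-Calabi--Yau, and $\mathcal A\to\Lambda^q(Q)$ is a quasi-isomorphism. These algebras are the fibers of an algebra which is free over $\mathbb Z[q_i^{\pm1}]$.
\end{theorem}

\begin{proof}
The first and the last statement follow from Theorems \ref{main} and \ref{ks}(i). The kernel of $\mathcal A\otimes_R\mathcal A\to\mathcal A$ is $\mathcal A\otimes_R(V\oplus R\sigma)\otimes_R\mathcal A$. The resulting resolution of $\mathcal A$ shows that $\Lambda\otimes^{\mathbb L}_{\mathcal A}\Lambda$ is computed by the first three terms of (\ref{koszul}). So multiplication $\Lambda\otimes^{\mathbb L}_{\mathcal A}\Lambda\to\Lambda$ is a quasi-isomorphism. Hence $N\otimes^{\mathbb L}_{\mathcal A}\Lambda=0$, where $N$ is the kernel of $\mathcal A\to\Lambda$. Since $\Lambda=H_0(\mathcal A)$, the lowest nonzero homology group of $N$ would survive in this tensor product. Therefore $N$ is acyclic.
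\end{proof}

\section{Primeness and the center}

By Theorem \ref{ks}(ii), it remains to treat trees. Until Subsection \ref{last}, $Q$ is a tree, and we use the notation of Subsection \ref{trees}.

\subsection{Growth of submodules}

Call the vertices even and odd, so that neighbors have opposite parity. We attach a vertex only to levels of its own parity. In particular, we consider $M^{i,m}$ and $P^{i,m}$ only when $m$ has the parity of $i$.

\begin{lemma}\label{growth}
Let $M=M^{i,m}$.

(i) The representation $(M_n,M_{n+1})$ given by the operators $a_n$ is isomorphic to $(e_i\Pi[n-m],e_i\Pi[n-m+1])$.

(ii) If $U\subset M_n$ is a nonzero $R$-submodule, then $|UV_n|>\rho|U|$.

(iii) If $N\subset M$ is a nonzero submodule, then $Ne_j\ne0$ for all $j$.
\end{lemma}

\begin{proof}
(i) The edges between two levels form a tree, so the coefficients in (A) can be made equal to $1$ by rescaling the basis. Thus the representation does not depend on $q$, or on the signs of the arrows. For $q=1$ apply Proposition \ref{lower}.

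(ii) By (i), $(U,UV_n)$ is a sum of indecomposable preprojective representations. Each of them satisfies the inequality by (\ref{weight}).

(iii) Suppose $Ne_j=0$. By (\ref{asym}), the indecomposable summands of all the $(N_n,N_{n+1})$ belong to a finite list. So $|N_{n+1}|\ge\rho'|N_n|$ for a fixed $\rho'>\rho$. This contradicts $|N_n|\le[n-m+1]v_i$.
\end{proof}

Let $f\in e_i\Lambda e_j$ be nonzero, and let $n$ have the parity of $j$. By Lemma \ref{exhaust}, there is a largest $m$ with $f\in F_{m,n}$. The class of $f$ in $M_n^{i,m}$ is nonzero, and we call it a \emph{symbol} of $f$. Applying Lemma \ref{growth}(iii) to the submodule it generates, we get $f\Lambda e_o\ne0$ for every vertex $o$. Also $e_o\Lambda f\ne0$, since $a\mapsto a^*$ identifies $\Lambda^{\rm op}$ with the algebra defined by the reversed orders on the $H_i$. So $\Lambda$ is prime as soon as some vertex $o$ satisfies
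\begin{equation}\label{goal}
f\Lambda g\ne0\quad\text{for all }i,j\text{ and all nonzero }f\in e_i\Lambda e_o,\ g\in e_o\Lambda e_j.
\end{equation}

\subsection{Extended Dynkin trees}

The following resolution has the same Euler characteristic as those of noncommutative quadrics \cite{VdB}.

\begin{lemma}\label{dim3}
Every simple left $F$-module has a projective resolution of length $3$.
\end{lemma}

\begin{proof}
Let $\widetilde F$ be the $\mathbb Z$-algebra with generators $a_n$, $s_n^-(a)$, where $s_n^+(a)$ is defined by (\ref{r3}), and with relations (\ref{r1}) and the upper case of (\ref{r2}). The lower case of (\ref{r2}) follows. Hence $s_n^-(a)a_{n+2}a_{n+3}^*=a_na_{n+1}^*s_{n+2}^-(a)$, which by (\ref{r1}) means
$$
s_n^-(a)s_{n+2}^+(a)=s_n^+(a)s_{n+2}^-(a).
$$
By (\ref{r3}), this element is the same for all $a\in H_i$, so it equals $e_iz^2$. By the displayed identity and (\ref{r2}), $z^2$ commutes with the generators, shifting their levels by $4$. So the module $e_i\widetilde F_{m,\bullet}/e_iz\widetilde F_{m+2,\bullet}$ is standard. By Proposition \ref{span} and Theorem \ref{main}, $\dim\widetilde F_{m,n}\le\dim F_{m,n}$. Thus the surjection $\widetilde F\to F$ is an isomorphism.

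Let $S$ be the simple left module at vertex $j$ and level $n+4$. The presentation gives an exact sequence $E_2\to E_1\to F_{\bullet,n+4}e_j\to S\to0$. Here $E_1$ is the projective module on the generators $a_{n+3}^*$, $s_{n+2}^-(a)$, $a\in H_j$. The module $E_2$ is the projective module on the relations
\begin{align*}
r_a&=s_{n+2}^+(a)-s_{n+2}^-(a)-(-1)^na_{n+2}a_{n+3}^*,\\
r_a'&=s_{n+1}^+(a^*)a_{n+3}^*-a_{n+1}^*s_{n+2}^-(a).
\end{align*}
Define $F_{\bullet,n}e_j\to E_2$ by $e_j\mapsto\sum_{a\in H_j}\big(s_n^-(a)\otimes r_a+(-1)^na_n\otimes r_a'\big)$. This map is injective, since $s_n^-(a)$ is invertible in $e_j\Lambda e_j$. By (\ref{r1}) and (\ref{r2}), the image of $e_j$ in $E_1$ is
$$
\sum_{a\in H_j}\big(s_n^-(a)\otimes s_{n+2}^+(a)-s_n^+(a)\otimes s_{n+2}^-(a)\big),
$$
which is zero by (\ref{r3}). So we have a complex, exact except possibly at $E_2$. The generators of its four projective terms have Euler characteristic
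$$
1-Ct+Ct^3-t^4=(1-t^2)(1-Ct+t^2).
$$
By Theorem \ref{main}, this is the inverse of the Hilbert series of $F$. Hence the complex is exact at $E_2$ as well.
\end{proof}

\begin{proposition}\label{affine}
If $Q$ is an extended Dynkin tree, then $\Lambda$ is prime.
\end{proposition}

\begin{proof}
Take $v=\delta$, so that the $v_j$ are integers, and choose $o$ with $v_o=1$. For $f,g$ as in (\ref{goal}), we show that $fg\ne0$. Let $f\in F_{m,n}$. Let $Y$ and $Y'$ be the kernel and the image of left multiplication $f:P^{o,n}\to P^{i,m}$. Suppose $fg=0$. Then $Y$ and $Y'$ are both nonzero.

We first check that $Y$ is finitely generated. Let $N$ be a nonzero submodule of a module $M=M^{o,n'}$. For large $p$ we have $|M_{p+1}|=|M_p|+1$ and $|N_pV_p|\ge|N_p|+1$. So $|M_p|-|N_p|$ is eventually constant, and from then on $N_{p+1}=N_pV_p$. Thus $N$ is finitely generated. Now $Y/Yz^2$ embeds in $P^{o,n}/P^{o,n}z^2$, which is an extension of $M^{o,n}$ by $M^{o,n+2}$. Hence $Y/Yz^2$, and with it $Y$, is finitely generated.

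Since $Y$ is a second syzygy, Lemma \ref{dim3} gives a projective resolution $0\to P''\to P'\to Y\to0$ with $P'$ finitely generated. We have $|P^{j,l}_p|\sim v_jp^2/4$, so $P''$ also has finitely many summands. Therefore $4|Y_p|/p^2$ and $4|Y'_p|/p^2$ tend to integers, whose sum is $1$.

But both limits are positive. Indeed, let $f'$ be a nonzero element of $Y$ or $Y'$, with symbol in $M^{j,l}_{n'}$. Then $f'z^{2r}$ has symbol in $M^{j,l+4r}_{n'+4r}$. By Lemma \ref{growth}(ii), this symbol generates a submodule $N$ with $|N_p|\ge p-n'-4r$. Summing over $r\ge0$, we get the lower bound $p^2/8-O(p)$ for $|Y_p|$ and $|Y'_p|$. This is a contradiction.
\end{proof}

\subsection{Wild trees}

Let $Q$ be a wild tree. Let $o$ be a vertex given by Lemma \ref{mono}, for the orientation from even to odd vertices.

\begin{lemma}\label{embed}
If $\theta\in M^{i,m}_ne_o$ is nonzero and $\theta z=0$, then the homomorphism $M^{o,n}\to M^{i,m}$, $e_o\mapsto\theta$, is injective.
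\end{lemma}

\begin{proof}
By Lemma \ref{growth}(ii), the image is nonzero at every level $\ge n$. Apply Lemmas \ref{growth}(i) and \ref{mono} to the levels $p,p+1$, for each even $p\ge n-1$.
\end{proof}

\begin{proposition}\label{wild}
If $Q$ is a wild tree, then $\Lambda$ is prime.
\end{proposition}

\begin{proof}
Let $f,g$ be as in (\ref{goal}), and let $N$ be the submodule generated by a symbol $\theta$ of $f$. One of $\theta$, $\theta z$ is nonzero and killed by $z$. So $N$ contains a copy of $M=M^{o,n}$ for some $n$.

We claim that $z$ has a nonzero kernel on $M_pe_o$ for some $p\equiv n+2\pmod4$. If not, then since $z^2=0$ on $M$, the operator $z$ vanishes on $M_{p+2}e_o$ for all such $p$. By (B) and Lemma \ref{comb}(i), $z$ is then a down corner of all but at most two nodes of level $p+2$ and type $o$. The corresponding squares have distinct bottoms. So $(h_{p+2-n})_{oo}\le(h_{p-n})_{oo}+2$, which contradicts (\ref{asym}) as $\rho>1$.

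Thus $Ne_o$ contains nonzero vectors killed by $z$ at levels in both possible classes modulo $4$. Let $g$ have a symbol in $M^{o,p}$. By periodicity we may change $p$ by any multiple of $4$. So we may assume that there is such a vector $\theta'\in N_pe_o$. It is the class of $fb$ for some $b\in\Lambda$. By Lemma \ref{embed}, $\theta'g\ne0$, so $fbg\ne0$.
\end{proof}

To find the center, we describe some endomorphisms of $M=M^{o,m}$. Let $\Sigma$ be the set of nodes $g$ of type $o$ and level $\equiv m\pmod4$ such that $\xi_gz=0$. By periodicity and Lemma \ref{embed}, each $g\in\Sigma$ defines an injective endomorphism $\phi_g$ of $M$ with $\phi_g(\xi_{x_0})=\xi_g$. It raises levels by a multiple of $4$.

\begin{lemma}\label{monomial}
For every node $y$ there is a node $gy$ with $\phi_g(\xi_y)=\star\,\xi_{gy}$.
\end{lemma}

\begin{proof}
We use induction on the level. Let $x'\ne x_0$ be a node. If $x'$ is the top of a square, then $\xi_{x'}=\star\,\xi_xc$, and the claim follows from (B), (C) and injectivity. Otherwise $x'$ has a single incoming edge $y\xrightarrow{b}x'$. By Lemma \ref{comb}(ii) this is the only edge from $y$ labelled $b$, so $\phi_g(\xi_{x'})=\star\,\xi_{gy}b$.

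By (A) we are done unless $gy$ has two outgoing edges labelled $b$. In that case $gy$ is full, and its incoming edge is labelled $b^*$. No corner kills $\xi_{gy}$, so none kills $\xi_y$, and $y$ is full too. Let $a$ label the edge into $y$. Then $\xi_y\in Ma$, so $\xi_{gy}\in Ma$, and (A) gives $a=b^*$. But then $y$ has two outgoing edges labelled $b$, a contradiction.
\end{proof}

Thus $\Sigma$ is a monoid, with $\phi_g\phi_{g'}=\star\,\phi_{gg'}$. It has left cancellation, since the $\phi_g$ are injective.

\begin{proposition}\label{center}
If $Q$ is a wild tree, then the center of $\Lambda$ is $k$.
\end{proposition}

\begin{proof}
Let $\zeta$ be the product of $e_o$ and a central element. Since $\Lambda$ is prime, it suffices to show that $\zeta\in ke_o$. Let $D\ge0$ be the least even number such that $\zeta\in F_{n,n+D}$ for all $n$ of the parity of $o$. Suppose $D>0$, and choose $m$ of this parity with $\zeta\notin F_{m+2,m+D}$. Put $M=M^{o,m}$. The class $\theta\in M_{m+D}$ of $\zeta$ is nonzero, and $\theta z=0$ since $\zeta\in F_{m+2,m+D+2}$. By Lemma \ref{embed}, left multiplication by $\zeta$ gives an injection $\phi:M^{o,m+D}\to M$.

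Suppose first that $D\equiv2\pmod4$. For $b\in e_oF_{m+D,n}e_o$ we have
$$
\zeta b=b\zeta\in F_{m+D,n+D}=F_{m+2,n+2}.
$$
So $\phi(b)z=0$, and therefore $z$ kills $M^{o,m+D}e_o$. But by (\ref{asym}), the graph of this module has a node of type $o$ which is neither first nor last. For this node $z$ is an up or a down corner, which contradicts (B).

So $4$ divides $D$, and we may view $\phi$ as an endomorphism of $M$. On $Me_o$ it is right multiplication by $\zeta$. By (B), (C) and Lemma \ref{comb}(i), the kernel of $z$ is spanned by basis vectors. Hence $\theta=\sum_{g\in S}\star\,\xi_g$ and $\phi=\sum_{g\in S}\star\,\phi_g$ for some subset $S=\{g_1,\dots,g_s\}$ of $\Sigma$. For $g\in\Sigma$ we have $\phi_g(\theta)=\xi_g\zeta=\phi(\xi_g)$, so $gS\subset Sg$. Since $gS$ has $s$ elements, $gS=Sg$.

It follows that any factor in a product of elements of $S$ can be moved to the front, at the cost of replacing other factors by elements of $S$. Move $g_1$ to the front as long as it occurs in some expression of the remaining product, then do the same with $g_2$, and so on. This writes each element of $S^r$ as $g_1^{p_1}\cdots g_s^{p_s}$ with $\sum p_l=r$. Thus
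\begin{equation}\label{poly}
\#S^r\le(r+1)^s.
\end{equation}

For a set $U$ of nodes of one level, let $|U|$ be the sum of the numbers $v_j$ over their types. Let $U^{(p)}$ be the set of ends of the paths of length $p$ starting in $U$. By (A) and Lemma \ref{growth}(ii), $|U^{(1)}|\ge\rho|U|$. If $U$ is an interval, then so is $U^{(1)}$. Let $U_-$ and $U_+$ be the sets of nodes before and after an interval $U$ of level $n$. Then
$$
|U_-^{(1)}|+|U^{(1)}|+|U_+^{(1)}|\le|M_{n+1}|+2\max v_j\le\rho|M_n|+3\max v_j.
$$
Hence $|U^{(1)}|\le\rho|U|+3\max v_j$. Since $\rho>1$, there is a constant $A$ such that $|\{x\}^{(p)}|\le A\rho^p$ for all $x$ and $p$.

Fix $r$, and let $n\equiv m\pmod2$ be large. The image of $\phi^r$ is generated by a combination of the $\xi_g$, $g\in S^r$. So by (A)--(C), $\phi^r(M_n)$ is supported on the set $W=(S^r)^{(n-m)}$. By (\ref{poly}), $W$ is a union of at most $(r+1)^s$ intervals, and $|W|\le A(r+1)^s\rho^{n-m}$.

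Let $U$ be the set of nodes of level $n$ and type $o$. By (\ref{asym}), $|U|\ge A'\rho^{n-m}$ for a constant $A'>0$. For $y\in U$, the nonzero vector $\phi^r(\xi_y)=\xi_y\zeta^r$ is supported on the interval $\{y\}^{(rD)}$. So this interval meets $W$, and its size is bounded independently of $n$. Therefore
$$
A'\rho^{rD+n-m}\le|U^{(rD)}|\le|W|+O(1)\le A(r+1)^s\rho^{n-m}+O(1)
$$
as $n\to\infty$. We get $A'\rho^{rD}\le A(r+1)^s$ for all $r$, which is impossible. Hence $D=0$, that is, $\zeta\in ke_o$.
\end{proof}

\subsection{The conjectures of Kaplan and Schedler}\label{last}

\begin{theorem}\label{ksconj}
Let $Q$ be a connected non-Dynkin quiver, $k$ a field, and $q\in(k^\times)^I$. Then $\Lambda^q(Q)$ is prime. If $Q$ is not extended Dynkin, then the center of $\Lambda^q(Q)$ is $k$, and its Calabi--Yau structure is unique up to a scalar.
\end{theorem}

\begin{proof}
The statements on primeness and the center follow from Theorem \ref{ks}(ii) if $Q$ contains a cycle, and from Propositions \ref{affine}, \ref{wild} and \ref{center} if $Q$ is a tree. Two isomorphisms $\operatorname{RHom}_{\Lambda^e}(\Lambda,\Lambda^e)\cong\Lambda[-2]$ differ by an invertible central element, which gives the last statement.
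\end{proof}

\begin{remark}
Theorems \ref{cy} and \ref{ksconj} contain all assertions of Conjectures 1.1 and 1.3 of \cite{KS}. Kaplan and Schedler proposed to prove these conjectures through a ``strong free product property'' of $L$. We neither use nor prove that property.
\end{remark}

\end{document}
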